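\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\EQ}{\mathcal{EQ}}
\newcommand{\PAR}{\mathcal{PAR}}
\newcommand{\PlCSP}{\operatorname{Pl-\#CSP}}
\newcommand{\PlHolant}{\operatorname{Pl-Holant}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title{\bf Planar Boolean \#CSP Modulo Every Integer:\\ Matchgates Remain Universal}
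\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of planar counting constraint satisfaction problems on Boolean variables modulo $k$, for every $k\ge2$ and every finite set of integer-valued constraint functions. No symmetry is assumed. Each problem is easy on all instances, or easy on planar instances but hard in general, or hard already on planar instances. Here hard means $\#_p$P-hard for a prime $p$ dividing $k$. Matchgates account for everything that planarity adds. They add nothing modulo $2$, but they do modulo $4$. The reductions use no interpolation. As a consequence, under the randomized Exponential Time Hypothesis, every hard planar Boolean \#CSP, modular or complex-weighted, needs time $2^{\Theta(\sqrt N)}$ on instances of size $N$.
\end{abstract}

\section{Introduction}

The Fisher--Kasteleyn--Temperley (FKT) algorithm sums the weighted perfect matchings of a planar graph in polynomial time~\cite{TF,Kas}. Valiant's holographic algorithms carry it to many problems that do not look like matching problems~\cite{Val08}. In 2006 Valiant found that the method also has an arithmetic side. Counting the satisfying assignments of a planar read-twice monotone 3-CNF formula is \#P-hard, and it is hard modulo $2$, yet it is easy modulo $7$. He called such algorithms \emph{accidental}~\cite{Val06}. How much more can be computed on planar graphs if we ask only for a residue?

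We answer this question for counting constraint satisfaction problems (\#CSP) on Boolean variables. Fix a finite set $\cF$ of functions $\{0,1\}^n\to\mathbb Z$, of various arities. An instance $\Omega$ applies functions from $\cF$ to tuples of variables. Its value $Z(\Omega)$ is the sum, over all assignments, of the product of the constraints. The instance is planar if its variable--constraint incidence graph is.

\begin{theorem}\label{thm:intro}
For every $k\ge2$ and every $\cF$, the problem of computing $Z(\Omega)$ modulo $k$ is
\emph{(1)} solvable in polynomial time; or
\emph{(2)} solvable in polynomial time on planar instances, but $\#_p$P-hard in general for some prime $p\mid k$; or
\emph{(3)} $\#_p$P-hard on planar instances for some prime $p\mid k$.
The category is determined by an explicit criterion on $\cF$ modulo the prime divisors of $k$, and by whether $4\mid k$. The only algorithms needed in category \emph{(2)}, beyond those of category \emph{(1)}, are reductions to the FKT algorithm.
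\end{theorem}

The criterion is in Theorem~\ref{thm:main}. It says that planar Boolean \#CSP has no essentially modular algorithm. Apart from sums that vanish modulo $2$ by symmetry, every case that is tractable modulo $p$ is the reduction of a case that is tractable over $\mathbb C$.

Three lines of work lead to this result.
(I) Cai and Fu~\cite{CF} proved the trichotomy for exact evaluation over $\mathbb C$. This followed the results of Cai, Lu and Xia~\cite{CLX17} and of Guo and Williams~\cite{GW} for symmetric functions. Their reductions interpolate at unboundedly many points, so they do not give hardness modulo a fixed integer.
(II) Faben~\cite{Fab} classified unweighted Boolean \#CSP modulo $k$, and Guo, Huang, Lu and Xia~\cite{GHLX} classified the weighted problem. These theorems concern unrestricted instances, and describe category~(1).
(III) Guo, Lu and Valiant~\cite{GLV} classified symmetric Holant problems modulo $2$ on general graphs, and individual planar problems have been shown hard modulo $2$~\cite{Val06,XZZ}.
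Recent planar classifications for larger domains~\cite{CMY,LM} are in characteristic zero. We know of no earlier classification of planar Boolean \#CSP for any modulus.

It is not clear in advance that the complex picture should survive. The proof over $\mathbb C$ compares absolute values, and it reduces non-affine functions to non-affine unary functions. Modulo $3$ and $5$ every unary function is affine. Modulo $2$ the Hadamard transformation is singular.

The plan of our proof is that of Cai and Fu. We pass to the Hadamard basis and split on the Parity Condition. We then reduce the arity of a function that lies outside a tractable family. In particular, a non-matchgate is reduced to arity four, where it yields an equality or a crossover. The new ingredient is finiteness. Over $\F_p$, an invertible gadget has its inverse among its powers, and it \emph{permutes} the finite set of realizable unary functions. This replaces interpolation, and it also removes the need for a prior dichotomy for symmetric functions. For the modulus $4$ we replace the Hadamard transformation by planar duality.

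We treat \#CSP with integer weights. Weights in proper extension fields of $\F_p$ are not covered, and neither are general modular Holant problems, such as Valiant's read-twice example.

\section{Preliminaries}

\subsection{Problems and Definitions}

A \emph{signature} of arity $n\ge1$ is a function on $\{0,1\}^n$. Its inputs, or \emph{legs}, are ordered counterclockwise. We write $[f_0,\dots,f_n]$ for the symmetric signature with value $f_w$ on inputs of weight $w$, and we write binary signatures as matrices. The \emph{pins} are $[1,0]$ and $[0,1]$. Let $\EQ$ consist of the equalities $=_n$. Let $\PAR$ consist of the indicators $\oplus_n$ of even weight, so that $\oplus_1=[1,0]$. The \emph{crossover} $\mathfrak X$ is the indicator of $x_1=x_3,\ x_2=x_4$.

A signature is \emph{even} (\emph{odd}) if its support has only points of even (odd) weight. In either case it satisfies the \emph{Parity Condition}. It is \emph{self-complementary} if $f(\bar x)=f(x)$ for all $x$. A $2\times2$ matrix is \emph{three-point} if it has exactly one zero entry. The \emph{cross ratio} of a nowhere zero matrix $\mat abcd$ is $ad/bc$. We put
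\[
U=\mat1101,\qquad X=\mat0110,\qquad H=\mat{1}{1}{1}{-1}.
\]

In $\PlCSP(\cF)$ the incidence graph is embedded in the plane, with the edges at each constraint in the order of its legs. An instance of $\PlHolant(\cG)$, called a \emph{grid}, is a plane graph with a signature from $\cG$ at each vertex. Its value is the sum, over all assignments to the edges, of the product of the signatures. $\PlCSP(\cF)$ is equivalent to $\PlHolant(\cF\cup\EQ)$, because a connected group of equalities acts as one variable.

A problem is $\#_p$P-hard if counting the satisfying assignments of a 3-CNF formula modulo $p$ reduces to it in polynomial time. We use the parsimonious reduction from 3-CNF formulas with $m$ clauses to planar 3-CNF formulas of size $O(m^2)$~\cite{Lic,HMRS}.

Until Section~\ref{sec:main}, signatures take values in $\F_p$ for a fixed prime $p$, unless we say otherwise. We write $\mu_n=\{t\in\F_p:t^n=1\}$.

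\subsection{Realization and Two Transformations}

A \emph{planar class} is a set of signatures that contains $=_2$ and is closed under four operations: scalar multiplication, rotation, placing two signatures side by side, and joining two adjacent legs. Let $\langle\cG\rangle$ be the planar class generated by $\cG$. Its members are the multiples of signatures of planar gadgets over $\cG$. So a Holant problem over finitely many members of $\langle\cG\rangle$ reduces to $\PlHolant(\cG)$ by one call of linear size.

The binary members of a planar class are closed under matrix product and transposition. Since $\mathrm{GL}_2(\F_p)$ is finite, they are also closed under inversion of invertible members.

For an even signature of arity four we write $f=(A,B)$, where
\[
A=\begin{bmatrix}f(0000)&f(0011)\\ f(1100)&f(1111)\end{bmatrix},\qquad
B=\begin{bmatrix}f(0110)&f(0101)\\ f(1010)&f(1001)\end{bmatrix}.
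\]
Joining legs $4,3$ of $(A,B)$ to legs $1,2$ of $(A',B')$ gives $(AA',BB')$. Also $(=_4)=(I,0)$. Hence
\begin{equation}\label{eq:eq4}
\text{a planar class that contains $(A,0)$ with $A$ invertible also contains $=_4$.}
\end{equation}

\paragraph{The Hadamard transformation.}
For odd $p$, let $\widehat f=H^{\otimes n}f$. Since $H^2=2I$, this map sends planar classes to planar classes, and it multiplies the value of a grid by a known power of $2$. Up to scalars, it exchanges $\EQ$ with $\PAR$ and fixes $\mathfrak X$. A signature $f$ is self-complementary if and only if $\widehat f$ is even.

\paragraph{The face transformation.}
For an even signature $f$ over any commutative ring, let
\[
f^*(s_1,\dots,s_n)=f(s_1\oplus s_2,\ s_2\oplus s_3,\ \dots,\ s_n\oplus s_1).
\]
This is a bijection from even signatures to self-complementary ones. Note that $(\oplus_n)^*=1$ and $(=_4)^*=\mathfrak X$. It is the duality of Kramers and Wannier, which Dvo\v{r}\'ak and Kupec used for planar decision problems~\cite{DK}.

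Given a grid $\Gamma$ over even signatures, let $\Gamma^*$ be the planar \#CSP instance with a variable for each face and a constraint $f^*$ for each vertex $f$. Vertices from $\PAR$ give no constraint. Even subgraphs correspond to $2$-colorings of the faces in which the outer face $v$ has color $0$. Therefore
\begin{equation}\label{eq:dual}
\operatorname{Holant}(\Gamma)=Z_{v=0}(\Gamma^*),
\end{equation}
where the subscript restricts the sum. Every connected planar instance $\Omega$ with at least one constraint, all of them self-complementary, has the form $\Gamma^*$. To obtain $\Gamma$, put a vertex from $\PAR$ in each face of $\Omega$, and join it to the constraints through their corners in that face.

\subsection{Tractable Signature Sets}

The set $\sP$ of \emph{product-type} signatures consists of the products of unary functions and of indicators of $x_i=x_j$ and $x_i\ne x_j$.

The set $\sA$ of \emph{affine} signatures consists of the functions
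\[
\lambda\,\chi_L(x)\,(-1)^{q(x)}\prod_j\zeta_j^{x_j},
\]
where $L$ is an affine subspace of $\F_2^n$, $q$ is a polynomial over $\F_2$ of degree at most two, and $\zeta_j\in\mu_4$. This set is closed under pointwise products. It is also closed under affine substitutions, since $\zeta^{x\oplus y}=\zeta^x\zeta^y(\zeta^2)^{xy}$. So a signature with affine support is in $\sA$ if and only if it is in $\sA$ as a function of coordinates that parametrize its support. A nowhere zero binary signature is affine if and only if the ratios of its entries lie in $\mu_4$ and its cross ratio is $\pm1$.

The set $\sM$ of \emph{matchgate} signatures consists of those $f$ with
\[
f(\alpha\oplus x)=\lambda\Pf(C_x)\qquad\text{for all }x,
\]
for some $\alpha$, $\lambda$ and alternating matrix $C$. Here $C_x$ is the principal submatrix indexed by the ones of $x$. Its Pfaffian is $0$ if its order is odd, and $1$ if it is empty. Finally, let
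\[
\widehat\sM=\{f:\widehat f\in\sM\}\quad\text{for odd $p$},\qquad
\widehat\sM=\{f^*: f\in\sM\text{ is even}\}\quad\text{for $p=2$}.
\]

We use the following facts about the corresponding families over $\mathbb C$.
\begin{itemize}
\item \#CSP over $\sA$, and over $\sP$, is computable in polynomial time. Both families contain the pins, and $\widehat\sA=\sA$~\cite{CLX14,CF}.
\item $\sM$ is a planar class that contains $\PAR$, and $\PlHolant(\sM)$ is computable in polynomial time by the FKT algorithm. The members of $\sM$ are the signatures that satisfy the Parity Condition and the Matchgate Identities, a system of quadratic equations with integer coefficients~\cite{Val08,CG}.
\end{itemize}
Every member of our families over $\F_p$ lifts to a member of the corresponding complex family, with values in $\mathbb Z$, or in $\mathbb Z[i]$ when $p\equiv1\pmod 4$. Hence $\widehat\sA=\sA$ also holds over $\F_p$ for odd $p$. In the same way, every planar gadget over $\sM$ satisfies the Matchgate Identities modulo $p$. We need only the following ones. If $x$ has its ones at $j_1<\dots<j_l$, with $l$ even, then
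\begin{equation}\label{eq:mgi}
f(0)f(x)=\sum_{s=2}^l(-1)^s f(e_{j_1}\oplus e_{j_s})\,f(x\oplus e_{j_1}\oplus e_{j_s}).
\end{equation}
This is the row expansion of the Pfaffian. Thus a signature $f\in\sM$ with $f(0)=1$ equals $\Pf(C_x)$ for $C_{jl}=f(e_j\oplus e_l)$, $j<l$. An even signature $(A,B)$ with $f(0)=1$ is in $\sM$ if and only if $\det A=\det B$.

\subsection{Some Lemmas}

A coordinate of a set $R\subseteq\{0,1\}^n$ is \emph{free} if $R$ is invariant under flipping it. It is \emph{determined} if no two points of $R$ differ in that coordinate alone.

\begin{lemma}\label{lem:rel}
If, in every projection of $R$, each coordinate is free or determined, then $R$ is affine.
\end{lemma}
\begin{proof}
Assume $R\ne\emptyset$. Let $J$ be a maximal set of coordinates whose projection is a full cube. Take $j\notin J$, and project to $J\cup\{j\}$. There $j$ is not free, so the projection is the graph of a function $x_j=g(x_J)$. Each $i\in J$ is free or determined in this graph. So flipping $x_i$ either never changes $g$ or always changes it. Hence $g$ is an affine function.
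\end{proof}

\begin{lemma}\label{lem:phase}
Let $g\notin\sA$ be nowhere zero, and suppose that its restrictions to faces of dimension at most two are affine. Then $p$ is odd, and the restriction of $g$ to some three-dimensional face has the form $h=a(x,y,z)(-1)^{xyz}$ with $a\in\sA$. For every such $h$ and every $\zeta\in\mu_4$, one of the two signatures $\sum_z(\pm\zeta)^zh(x,y,z)$ is not affine.
\end{lemma}
\begin{proof}
Normalize $g(0)=1$ and divide by $\prod_jg(e_j)^{x_j}$. All cross ratios are $\pm1$, so the quotient is $(-1)^{q}$ for a multilinear polynomial $q$ over $\F_2$. Since $g\notin\sA$, the prime $p$ is odd and $\deg q\ge3$. Take a monomial of $q$ of least degree among those of degree at least three. Set the variables outside it to $0$, and set all but three of its variables to $1$. This gives $h$.

The two sums have the form $a(x,y,0)\bigl(1\pm\eta(-1)^{xy+\ell(x,y)}\bigr)$, with $\eta\in\mu_4$ and $\ell$ linear. The exponent takes one of its values three times. If $\eta=\pm1$, one choice of sign gives a three-point matrix. If $\eta^2=-1$, the second factor has cross ratio $\pm\eta$. Neither is affine.
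\end{proof}

For two legs $i,j$ of $f$, let $M_{ij}(t)$ be the binary signature obtained by attaching $[1,t_l]$ to every other leg $l$. We regard the $t_l$ as indeterminates. The factorization test in the next lemma is known from algebraic complexity; see~\cite{SV}.

\begin{lemma}\label{lem:prod}
Suppose that for all $i\ne j$, either $\det M_{ij}$ is the zero polynomial, or $x_i\oplus x_j$ is constant on $\supp f$. Then $f\in\sP$.
\end{lemma}
\begin{proof}
Assume $f\ne0$. The irreducible factors of the multilinear polynomial $P=\sum_xf(x)t^x$ involve disjoint sets of variables. Suppose that $t_i$ and $t_j$ occur in the same factor $Q=a+bt_i+ct_j+dt_it_j$. Then $\det M_{ij}=(P/Q)^2(ad-bc)$.

Suppose $ad=bc$. Then $d\ne0$, since $Q$ involves both variables, and $dQ=(c+dt_i)(b+dt_j)$. This is impossible, since $Q$ divides neither factor on the right. So $x_i\oplus x_j$ is constant on the support. Every factor of $P$ is therefore supported on at most two antipodal points, and $f\in\sP$.
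\end{proof}

All of our hardness results come from the following lemma.

\begin{lemma}\label{lem:hard}
If $\langle\cF\cup\EQ\rangle$ contains a three-point binary signature, then $\PlCSP(\cF)$ over $\F_p$ is $\#_p$P-hard.
\end{lemma}
\begin{proof}
Parallel copies multiply binary signatures entrywise. Taking $p-1$ copies replaces every nonzero entry by $1$. So we have one of $N=\mat1110$, $O=\mat0111$, $U$ and $U^{\mathsf T}$. From $U$ or $U^{\mathsf T}$ we get $U^{\mathsf T}U^{-1}=\mat1{-1}10$, and hence $N$. Since $N^{-1}=\mat011{-1}$ and $O^{-1}=\mat{-1}110$, we have both $N$ and $O$ in every case.

The entrywise product of $N$ and $O$ is the disequality. Identifying the two variables of $O$ gives $[0,1]$, and applying $N^{-1}$ to this gives $[1,-1]$. Finally,
\[
\sum_y(-1)^yN(y,x_1)N(y,x_2)N(y,x_3)
\]
is the indicator of $x_1\vee x_2\vee x_3$. So every clause is a planar gadget, and counting the solutions of planar 3-CNF formulas modulo $p$ reduces to $\PlCSP(\cF)$.
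\end{proof}

Our main source of three-point matrices is the identity
\begin{equation}\label{eq:star}
\begin{bmatrix}1&1\\1&q\end{bmatrix}\begin{bmatrix}1&0\\0&-1\end{bmatrix}\begin{bmatrix}1&1\\1&q\end{bmatrix}
=\begin{bmatrix}0&1-q\\1-q&1-q^2\end{bmatrix}.
\end{equation}
Its right side is three-point whenever $q\ne\pm1$.

\subsection{Outline of the Proof}

Let $\cK=\langle\cF\cup\EQ\rangle$. Section~\ref{sec:noparity} treats the case where $\cK$ contains a unary signature that is not a multiple of $[1,1]$ or $[1,-1]$. We show that $\cK$ is then affine, or of product type, or contains a three-point matrix.

In the remaining case, a transformed class satisfies the Parity Condition. We use the Hadamard transformation for odd $p$, and the face transformation for $p=2$. Section~\ref{sec:parity} handles both at once. A non-matchgate is reduced to arity four, and a non-affine signature to arity three. Together they simulate a three-point matrix on pairs of wires.

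Section~\ref{sec:main} passes from primes to arbitrary moduli.

\section{When the Parity Condition Fails}\label{sec:noparity}

In this section $\cK$ is a planar class that contains $\EQ$. In such a class we may sum out a variable, identify adjacent variables, and multiply by a unary member on any variable. Let $\Sigma\subseteq\F_p\cup\{\infty\}$ be the set of ratios $b/a$ of the nonzero unary signatures $[a,b]\in\cK$. The set $D=\Sigma\setminus\{0,\infty\}$ is a multiplicative group. Every invertible binary signature in $\cK$ maps $\Sigma$ injectively into itself, and so \emph{permutes} $\Sigma$.

To \emph{merge} some consecutive legs means to join them to all but one leg of a signature from $\PAR$. This replaces them by their sum modulo $2$.

\begin{lemma}\label{lem:parity}
Suppose $\Sigma\subseteq\{1,-1\}$. If $p$ is odd, every signature in $\widehat\cK$ satisfies the Parity Condition. If $p=2$, every signature in $\cK$ is self-complementary.
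\end{lemma}
\begin{proof}
For odd $p$ we follow~\cite{CF}. The class $\widehat\cK$ contains $\PAR$, and its unary members are multiples of pins. Suppose that $f\in\widehat\cK$ has support points of both parities. Take an odd support point of least weight, pin its zeros, and merge the other legs. The result has a nonzero second entry, so $[0,1]\in\widehat\cK$. Now take a closest pair of support points of opposite parity, and pin the legs on which they agree. No other support point survives. Merging the remaining legs gives a nowhere zero unary signature, a contradiction.

For $p=2$, take a counterexample $f$ of least arity, and put $g(x)=f(x)+f(\bar x)$. The arity is at least two. By minimality, summing out any variable annihilates $g$, so $g$ is constant. Identifying two adjacent variables also annihilates $g$. So $g=0$, a contradiction.
\end{proof}

\subsection{Arity Reduction with a Pin}

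Fix a leg of $f$. The \emph{fiber} at an assignment $y$ to the other legs is the vector $(f(0,y),f(1,y))$.

\begin{lemma}\label{lem:fiber}
Let $\cH$ be a planar class that satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] It contains both pins and a nowhere zero unary signature $u$.
\item[(b)] It contains $\EQ$ and $[1,0]$, but not $[0,1]$. In this case put $u=[1,1]$.
\end{enumerate}
Split the nonzero fibers of a leg of $f\in\cH$ into two nonempty sets. Then $\cH$ contains a binary signature whose columns are nonzero multiples of one fiber from each set. If $\cH$ contains no three-point binary signature, then all its members have affine support.
\end{lemma}
\begin{proof}
Under (a), take $y$ and $y'$ from different sets at least Hamming distance, and pin the legs on which they agree. All other surviving fibers are zero, by minimality. Attach $u$ to all but one of the legs on which $y$ and $y'$ differ.

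Under (b), every nonzero $f\in\cH$ has $f(0)\ne0$. Otherwise, pinning the zeros of a support point of least weight and identifying the other variables would give $[0,1]$. Take $y$ from the set that does not contain the fiber at $0$. Pin the zeros of $y$. Its ones are now consecutive, so we can identify them. The columns of the result are the fibers at $0$ and at $y$.

For the last claim, split the nonzero fibers by their number of nonzero entries. One of the two sets must be empty, so every coordinate of $\supp f$ is free or determined. We can project away a free coordinate by attaching $[1,0]$, and a determined one by attaching $u$. Neither operation causes cancellation. So every projection of $\supp f$ is again the support of a member of $\cH$, and Lemma~\ref{lem:rel} applies.
\end{proof}

Let $f$ have affine support with at least two points, parametrized by a set $J$ of coordinates. Attaching $u$ to all legs outside $J$ gives a nowhere zero signature $\underline f\in\cH$. If $u=[1,\zeta]$ with $\zeta\in\mu_4$, then $f\in\sA$ if and only if $\underline f\in\sA$. Signatures with at most one support point lie in $\sA\cap\sP$, and we ignore them.

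\begin{lemma}\label{lem:affine}
Let $\cH$ be a planar class that contains both pins and $[1,\pm\zeta]$, for some $\zeta\in\mu_4$. If all its members of arity at most two are affine, then $\cH\subseteq\sA$.
\end{lemma}
\begin{proof}
All supports are affine by Lemma~\ref{lem:fiber}. The restrictions of $\underline f$ to faces lie in $\cH$. If $\underline f\notin\sA$, then Lemma~\ref{lem:phase} gives a non-affine binary member of $\cH$.
\end{proof}

\begin{lemma}\label{lem:pin}
Suppose that $\cK$ contains a pin and no three-point binary signature. Then $\cK\subseteq\sA$ if $D\subseteq\mu_4$, and $\cK\subseteq\sP$ otherwise.
\end{lemma}
\begin{proof}
After complementing all variables if necessary, we have $0\in\Sigma$. By Lemma~\ref{lem:fiber}, all supports are affine.

Suppose first that $\cK$ contains a nowhere zero binary signature of cross ratio $q\ne1$. The ratios of its entries lie in $D$, by pinning to $0$ and by identifying its variables. So $\mat111q\in\cK$ and $q\in D$. This matrix permutes $\Sigma$ by $t\mapsto(1+qt)/(1+t)$. The preimage of $0$ is $-1/q$, so $-1\in D$. The image of $-1$ is $\infty$, so we have both pins. By~\eqref{eq:star} we get $q=-1$. Thus $p$ is odd, $H\in\cK$, and the only possible cross ratios are $\pm1$.

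For $t\in D\setminus\{\pm1\}$, the matrix $H\diag(1,t)H$ has cross ratio $(1+t)^2/(1-t)^2$. This is $\pm1$ only if $t^2=-1$. Hence $D\subseteq\mu_4$, all binary members are affine, and Lemma~\ref{lem:affine} gives $\cK\subseteq\sA$.

Now suppose that every nowhere zero binary member has rank one. By Lemma~\ref{lem:fiber}, all fibers of a leg of $\underline f$ are proportional. So $\underline f$ is a product of unary signatures, and their ratios lie in $D$. If $D\subseteq\mu_4$, then $f\in\sA$.

Otherwise choose $t\in D$ with $t^2\ne1$. Suppose that on $\supp f$ some $x_j$ depends on two coordinates of $J$. Multiplying $f$ by $t^{x_j}$ gives $\underline f$ a face of cross ratio $t^{\pm2}$. This contradicts the previous paragraph, applied to the new signature. So each variable is constant, or equal to a coordinate in $J$, or opposite to one. Hence $f\in\sP$.
\end{proof}

\subsection{Arity Reduction without Pins}

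\begin{lemma}\label{lem:nopin}
If $\Sigma=D$ and $|D|\ge3$, then $\cK\subseteq\sP$ or $\cK\subseteq\sA$.
\end{lemma}
\begin{proof}
Write $D=\mu_n$, where $n=|D|$ and $3\le n<p$. Let $\mat abcd\in\cK$ be invertible. The polynomial $(c+dt)^n-(a+bt)^n$ vanishes on $\mu_n$, so it is a multiple of $t^n-1$. Its coefficients of $t$ and $t^2$ give
\[
c^{n-1}d=a^{n-1}b,\qquad c^{n-2}d^2=a^{n-2}b^2 .
\]
If $ab\ne0$, then $d/c=b/a$, which contradicts invertibility. So $ab=cd=0$. Attaching unary signatures now shows the following.
\begin{quote}
$(\dagger)$ Every nonzero binary member of $\cK$ is invertible and diagonal, or invertible and antidiagonal, or nowhere zero of rank one. The ratios of its nonzero entries lie in $\mu_n$.
\end{quote}
This applies to $M_{ij}(t)$ whenever all $t_l$ lie in $\mu_n$.

\smallskip\noindent\emph{The case $n\ge5$.}
Multiply $\det M_{ij}$ by one diagonal and one off-diagonal entry of $M_{ij}$. The product has degree at most four in each variable and vanishes whenever all $t_l\in\mu_n$. So it is the zero polynomial. Hence $\det M_{ij}=0$, or $M_{ij}$ is identically diagonal, or it is identically antidiagonal. Lemma~\ref{lem:prod} gives $\cK\subseteq\sP$.

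\smallskip\noindent\emph{The case $n=4$.}
All members of arity at most two are affine. The class $\widehat\cK$ contains both pins and $[1,\pm\zeta]$ with $\zeta^2=-1$. Lemma~\ref{lem:affine} gives $\widehat\cK\subseteq\sA$, so $\cK\subseteq\sA$.

\smallskip\noindent\emph{The case $n=3$.}
Here $-1\notin\mu_3$. First let $f\in\cK$ be ternary. Identifying two of its variables gives a matrix whose diagonal is the antipodal pair $\{000,111\}$. Its antidiagonal can be any of the other three antipodal pairs. By $(\dagger)$, the support is a union of antipodal pairs. If it contains $000$, then all nonzero values have ratios in $\mu_3$.

If the support has at most two pairs, then some $x_i\oplus x_j$ is constant on it. Summing out $x_i$ and using $(\dagger)$ shows that $f\in\sP$.

Suppose that it has at least three pairs, including $\{000,111\}$. For $t\in\mu_3$, every entry of $M_{ij}(t)$ is a sum of one or two nonzero terms with ratio in $\mu_3$, so it is nonzero. By $(\dagger)$, the quadratic $\det M_{ij}$ has three roots and is zero. Lemma~\ref{lem:prod} gives $f\in\sP$.

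The remaining support is $\{0,1\}^3\setminus\{000,111\}$. In that case
\[
M_{12}(t)=\begin{bmatrix}tf(001)&f(010)+tf(011)\\ f(100)+tf(101)&f(110)\end{bmatrix}
\]
has a nonzero determinant at $t=0$. So it is invertible, and hence diagonal, at some $t_0\in\mu_3$. At the other two points of $\mu_3$, the ratio of the entries in its first row is $(1-t_0/t)f(011)/f(001)$, and this must lie in $\mu_3$. For a primitive cube root of unity $\omega$, it follows that $(1-\omega)/(1-\omega^2)=-\omega$ lies in $\mu_3$. This is false. So every ternary member is in $\sP$.

Now let $f$ have larger arity, and suppose that $M_{ij}(t)$ is invertible at a point with all $t_l\in\mu_3$. Leave one more leg $l$ open. The resulting ternary signature is in $\sP$, so $x_i\oplus x_j$ is constant on its support. Summing out $x_i$ and using $(\dagger)$ shows that its nonzero values have ratios in $\mu_3$. So changing $t_l$ within $\mu_3$ causes no cancellation, and $M_{ij}(t)$ stays invertible with the same zero pattern.

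Changing one coordinate at a time, we find that this pattern holds at all points with $t_l\in\mu_3$. Hence it holds identically. If there is no such invertible point, then $\det M_{ij}=0$, as its degree in each variable is at most two. Lemma~\ref{lem:prod} gives $f\in\sP$.
\end{proof}

\subsection{A Dichotomy When the Parity Condition Fails}

\begin{theorem}\label{thm:noparity}
Let $\cK=\langle\cF\cup\EQ\rangle$, and suppose $\Sigma\not\subseteq\{1,-1\}$. Then $\cF\subseteq\sA$, or $\cF\subseteq\sP$, or $\PlCSP(\cF)$ over $\F_p$ is $\#_p$P-hard.
\end{theorem}
\begin{proof}
If $\cK$ contains a pin, apply Lemmas~\ref{lem:hard} and~\ref{lem:pin}. Otherwise $\Sigma=D$ has at least three elements, and Lemma~\ref{lem:nopin} applies.
\end{proof}

\section{When the Parity Condition Holds}\label{sec:parity}

In this section $p$ is any prime, and $\cH$ is a planar class that contains $\PAR$ and whose members all satisfy the Parity Condition. Its set of \emph{weights} $W$ consists of the $w\in\F_p$ with $[1,0,w]\in\cH$, together with $\infty$ if $[0,0,1]\in\cH$. It contains $0$ and $1$, and $W^\times=W\setminus\{0,\infty\}$ is a multiplicative group. To put a weight $w$ on a leg means to attach $[1,0,w]$ to it.

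We record an even ternary signature $f$ by the matrix $T(x,y)=f(x,y,x\oplus y)$. Let $\cT$ be the set of these matrices for $f\in\cH$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $\infty\notin W$, then every nonzero $f\in\cH$ has $f(0)\ne0$.
\item[(ii)] If $\infty\in W$, then we can flip any two legs of a member of $\cH$. Moreover, $x\mapsto f(\alpha\oplus x)$ is in $\cH$ whenever $f\in\cH$ and $\alpha\in\supp f$.
\item[(iii)] $\cT$ is closed under products. It contains $\diag(1,w)$ and $\mat1ww1$ for every finite $w\in W$, and it contains $X$ if $\infty\in W$. Its invertible members permute $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose $f(0)=0$, and pin the zeros of a support point of least weight. If that weight is even, merging all but one leg gives $[0,0,1]$. If it is odd, merging all legs gives $[0,1]$, whose tensor square is $[0,0,1]$.

(ii) Put a copy of $\oplus_3$ on each of two adjacent legs, and join their spare legs through $[0,0,1]$. This flips both legs. Repeating it flips any even set of legs, as in~\cite{CF}. If $\alpha$ has odd weight, the proof of (i) supplies $[0,1]$, and with $\oplus_3$ this flips a single leg.

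(iii) Join leg $2$ of one signature to leg $1$ of another, and merge their third legs, which are now adjacent. This multiplies the matrices. The first two listed matrices come from $[1,0,w]\otimes[1,0]$, and from $\oplus_3$ with the weight $w$ on its third leg. The matrix $X$ comes from $I$ by flipping legs $2$ and $3$.

Pinning leg $2$ shows that the first column of a member of $\cT$ is zero or has its ratio in $W$. Apply this to $T\mat1ww1$, and to $TX$ if $\infty\in W$. It follows that an invertible $T$ maps $W$ into itself.
\end{proof}

\subsection{Arity Reduction for Non-Matchgate Signatures}

The next lemma adapts the argument of Cai and Fu~\cite{CF}. The prime $2$ needs an extra step.

\begin{lemma}\label{lem:four}
If $\cH\not\subseteq\sM$, then $\cH$ contains $f=(A,B)$ with $f(0)=1$ and $\det A\ne\det B$.
\end{lemma}
\begin{proof}
Take $f\in\cH\setminus\sM$ of least arity $n$. By Lemma~\ref{lem:basic} we may assume $f(0)=1$, so $f$ is even. Let $g\in\sM$ be the Pfaffian signature that agrees with $f$ on inputs of weight at most two. Pinning any leg of $f$ to $0$ gives a member of $\sM$. So, by~\eqref{eq:mgi}, $f$ and $g$ differ only at the all-ones input. Hence $n$ is even and $n\ge4$. If $n=4$ we are done, so suppose $n\ge6$.

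We claim that, after a rotation, there is $[a,0,b]\in\cH$ with $b\ne0$ and $a+bc\ne0$, where $c=f(110\cdots0)$. If $c\ne-1$, take $[1,0,1]$. If $c=-1$ and $p$ is odd, then pinning shows $-1\in W$, and we take $[1,0,-1]$. If $c=-1$ and $\infty\in W$, take $[0,0,1]$.

The remaining case is that $p=2$, $\infty\notin W$, and $c=1$ for every rotation. Then every merge of two adjacent legs vanishes at $0$, so it vanishes identically by Lemma~\ref{lem:basic}(i). Thus $f$ is invariant under flipping two adjacent legs. This gives $f=\oplus_n\in\sM$, a contradiction. The claim follows.

Join $[a,0,b]$ to the first two legs of $f$ and of $g$. The results $f'$ and $g'$ have arity $n-2\ge4$. They differ exactly at the all-ones input, and $f'(0)=g'(0)\ne0$. But $f'\in\sM$ by minimality, and $g'$ is a planar gadget over $\sM$. So both satisfy~\eqref{eq:mgi}, which determines the all-ones entry from the others. This is a contradiction.
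\end{proof}

\subsection{Arity Reduction for Non-Affine Signatures}

\begin{lemma}\label{lem:flip}
If $\infty\in W$ and all members of $\cH$ of arity at most three are affine, then $\cH\subseteq\sA$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(ii), it suffices to consider an even $f$. Flipping the variable $s_{j+1}$ of $f^*$ corresponds to flipping legs $j$ and $j+1$ of $f$. An assignment $y$ to the other legs has two completions of even weight. Call their values the fiber at $y$.

Suppose that one fiber has two nonzero entries and another has exactly one. Choose such $y$ and $y'$ at least distance. Shift $f$ by a support point in the fiber at $y$, and pin the legs on which $y$ and $y'$ agree. Only these two fibers survive. Keep leg $j$ and the remaining leg just before it, and merge all the others. The two legs we kept distinguish the three support points. So we get a ternary signature with exactly three support points, which is not affine.

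Hence every coordinate of $\supp f^*$ is free or determined. If $s_{j+1}$ is free, pinning leg $j$ projects it away. If it is determined, merging legs $j$ and $j+1$ does so. By Lemma~\ref{lem:rel}, $\supp f^*$ is affine.

Now sum out the variables of $f^*$ outside a parametrizing set. This gives $g^*$ for some $g\in\cH$, of arity $m$ say, that is nonzero on all inputs of even weight. Moreover, $f\in\sA$ if and only if $g\in\sA$. Regard $g$ as a nowhere zero function of its first $m-1$ legs. Up to a shift, its restriction to a face of dimension $d$ is a member of $\cH$ of arity $d+1$, in which the last leg is kept. So the faces of dimension at most two are affine.

If $g\notin\sA$, take $h$ from Lemma~\ref{lem:phase}, with $z$ the variable next to the last leg. One of the two-dimensional faces of $h$ has cross ratio $-1$. Ratios along edges of the cube are weights, so $-1\in W$. Put the weight $\pm1$ on $z$ and merge it with the last leg. For one of the two signs this is a non-affine ternary member of $\cH$, a contradiction.
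\end{proof}

When $\infty\notin W$ we cannot pin to $1$. We use a non-matchgate to remove the planarity restriction instead.

\begin{lemma}\label{lem:noflip}
Suppose that $\infty\notin W$, that $\cH\not\subseteq\sM$, and that all members of $\cH$ of arity at most three are affine. Then $\cH\subseteq\sA$.
\end{lemma}
\begin{proof}
All members of $\cH$ are even, by Lemma~\ref{lem:basic}(i). Also $W\subseteq\{0,1,-1\}$. Indeed, for any other $w\in W$, the matrix $\mat1ww1$ permutes $W$. The preimage $-w$ of $0$ is then a weight. So $-1/w$ is a weight, and its image is $\infty$.

\smallskip\noindent\emph{Step 1: $\cH$ contains $=_4$, or $p$ is odd and $\cH$ contains $\mathfrak X$.}
Take $f=(A,B)$ from Lemma~\ref{lem:four}. Its entries of weight two lie in $W$, by pinning.

Suppose that, after a rotation, $b=f(1100)\ne0$. If $-b\in W$, put the weight $-b$ on leg $1$ and merge legs $1$ and $2$. The result vanishes at $0$, so it vanishes identically. Then $A$ and $B$ both have dependent rows, contrary to $\det A\ne\det B$.

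So $p$ is odd, $b=1$ and $W=\{0,1\}$. Every even ternary member is then a multiple of the indicator of a linear subspace. Pinning leg $3$ or leg $4$ shows that the two rows of $B$ are equal. Hence $\det A\ne0$. Merging legs $3$ and $4$ gives $h$ with
\[
h(000)=1+f(0011),\qquad h(110)=1+f(1111),\qquad h(011)=h(101)=f(0110)+f(0101).
\]
If $B\ne0$, the last value is $1$ or $2$, so $h$ is constant on the even inputs. Then $f(0011)=f(1111)$ and $A$ is singular, a contradiction. So $B=0$, and~\eqref{eq:eq4} gives $=_4$.

Suppose instead that $f(1100)=0$ for every rotation. Then $A=\diag(1,v)$ and $B=\mat0\beta\gamma0$, with $v\ne-\beta\gamma$. If $\beta\gamma=0$, then $A$ is invertible and $f^2=(A^2,0)$, so~\eqref{eq:eq4} applies. Otherwise put the weights $\gamma^{-1}$ and $\beta^{-1}$ on legs $1$ and $2$. We may now assume $\beta=\gamma=1$ and $v\ne-1$. Merging legs $1$ and $2$ gives a ternary signature with values $1,v,1,1$ at $000,011,101,110$. It is affine, so $v\ne0$, and pinning gives $v\in W$. Thus $v=1$, the prime $p$ is odd, and $f=\mathfrak X$.

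\smallskip\noindent\emph{Step 2: $\cH\subseteq\sA$.}
If $\cH$ contains $=_4$, let $\cC=\{f^*:f\in\cH\}$. Otherwise let $\cC=\widehat\cH$. In both cases $\cC$ is a planar class of self-complementary signatures that contains $\EQ$ and $\mathfrak X$. This is clear for $\widehat\cH$. For the first choice, we check it as follows.
\begin{itemize}
\item Equalities come from tensor powers of $[1,0]$, and $\mathfrak X=(=_4)^*$.
\item Joining two adjacent legs of $f^*$ corresponds to a pin followed by a merge in $f$.
\item Placing $f^*$ and $g^*$ side by side corresponds to joining the last legs of $f$ and $g$ to opposite legs of $\oplus_4$.
\end{itemize}
The members of $\cC$ of arity at most three are affine.

Because of $\mathfrak X$, the class $\cC$ is closed under non-planar gadgets as well. In particular, several signatures can share their first variable. Therefore
\[
\cC_0=\{\,g(0,x_1,\dots,x_n):g\in\cC,\ n\ge1\,\}
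\]
is a planar class. It contains $\EQ$ and $[1,0]$, and its unary and binary members are affine. Lemma~\ref{lem:pin} gives $\cC_0\subseteq\sA$. For $g\in\cC$ we have $g(x_0,x_1,\dots,x_n)=g(0,x_1\oplus x_0,\dots,x_n\oplus x_0)$. So $\cC\subseteq\sA$, and hence $\cH\subseteq\sA$.
\end{proof}

\subsection{A Dichotomy When the Parity Condition Holds}

\begin{lemma}\label{lem:rich}
If $\cH$ contains a non-affine signature of arity at most three, then it contains every even ternary signature over $\F_p$.
\end{lemma}
\begin{proof}
By tensoring with $[1,0]$ and using Lemma~\ref{lem:basic}, we get a non-affine matrix $\mat1abc\in\cT$. Pinning shows $a,b,c\in W$. This matrix is three-point, or is nowhere zero with cross ratio other than $\pm1$, or has a nonzero entry $w\notin\mu_4$. In the last case we replace it by $\mat1ww1$, whose cross ratio is not $\pm1$.

If the matrix is not three-point, multiplying by diagonal matrices gives $\mat111q\in\cT$ with $q\in W^\times\setminus\{\pm1\}$. This permutes $W$, so $-1/q\in W$, and hence $-1\in W$. Now~\eqref{eq:star} gives a three-point member of $\cT$.

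So $\cT$ always contains a three-point matrix. If its zero is not at $(0,0)$, rotate the legs to move it to $(1,1)$. The inverse then has its zero at $(0,0)$. Lemma~\ref{lem:basic}(i) gives $\infty\in W$, so $X\in\cT$. Multiplying by $X$ and by diagonal matrices, we obtain $U$ and $XUX=U^{\mathsf T}$. These generate $\mathrm{SL}_2(\F_p)$, which is transitive on $\F_p\cup\{\infty\}$. So every element is a weight. Hence $\cT$ contains $\mathrm{SL}_2(\F_p)$ and all diagonal matrices, and therefore all matrices.
\end{proof}

\begin{theorem}\label{thm:parity}
Let $\cG$ be a finite set of signatures that satisfy the Parity Condition. Then $\cG\subseteq\sA$, or $\cG\subseteq\sM$, or $\PlHolant(\cG\cup\PAR)$ over $\F_p$ is $\#_p$P-hard.
\end{theorem}
\begin{proof}
Suppose that neither containment holds, and let $\cH=\langle\cG\cup\PAR\rangle$. By Lemmas~\ref{lem:flip}, \ref{lem:noflip} and~\ref{lem:rich}, the class $\cH$ contains every even ternary signature.

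Let $E$ be $\mat0100$ or $\mat0010$. There is an even ternary signature that acts on a wire as $I$ when its third leg is $0$, and as $E$ when its third leg is $1$. Put one such signature on each of two parallel wires, and join their third legs. This gives $I\otimes I+E\otimes E'$. The four choices of $E$ and $E'$ are $(U,I)$, $(U^{\mathsf T},I)$, $(I,U)$ and $(I,U^{\mathsf T})$. So $\cH$ contains every $(A,B)$ with $A,B\in\mathrm{SL}_2(\F_p)$.

Take the signature of Lemma~\ref{lem:four}. Multiplying it on both sides by these pairs brings it to the form
\[
\bigl(\diag(a_0,a_1),\ \diag(b_0,b_1)\bigr),\qquad a_0a_1\ne b_0b_1 .
\]
Its support satisfies $x_1=x_4$ and $x_2=x_3$. Listing the legs as $x_4,x_1,x_2,x_3$ turns it into $\bigl(\mat{a_0}{b_0}{b_1}{a_1},0\bigr)$. By~\eqref{eq:eq4} we have $=_4$, and hence all equalities of even arity. We also have $(U,I)(I,0)=(U,0)$.

Now take an instance of $\PlCSP(\{U\})$, and double every edge. Replace each variable of degree $d$ by $=_{2d}$, and each constraint by $(U,0)$. The result is a planar grid with the same value. Lemma~\ref{lem:hard} completes the proof.
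\end{proof}

\section{Main Theorem}\label{sec:main}

For a set $\cF$ of integer-valued signatures, let $\cF_p$ be its reduction modulo $p$.

\begin{theorem}\label{thm:main}
Let $\cF$ be a finite set of integer-valued signatures, and let $k\ge2$. Consider the following conditions on a prime $p\mid k$.
\begin{enumerate}
\item[(a)] $\cF_p\subseteq\sA$ or $\cF_p\subseteq\sP$.
\item[(b)] $p=2$, $4\nmid k$, and every signature in $\cF_2$ is self-complementary.
\item[(c)] $\cF_p\subseteq\widehat\sM$.
\end{enumerate}
If every $p\mid k$ satisfies one of \emph{(a)}, \emph{(b)} and \emph{(c)}, then $\PlCSP(\cF)$ modulo $k$ is solvable in polynomial time. Otherwise it is $\#_p$P-hard for each $p\mid k$ that satisfies none of them. On unrestricted instances, the same statement holds with \emph{(c)} omitted.
\end{theorem}
\begin{proof}
\emph{Hardness.}
Let $p\mid k$ satisfy none of the conditions, and put $\cK=\langle\cF_p\cup\EQ\rangle$. If $\Sigma\not\subseteq\{1,-1\}$, apply Theorem~\ref{thm:noparity}. Otherwise Lemma~\ref{lem:parity} applies.

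For odd $p$, the problem modulo $p$ is equivalent to $\PlHolant(\widehat{\cF_p}\cup\PAR)$. The set $\widehat{\cF_p}$ satisfies the Parity Condition and lies in neither $\sA$ nor $\sM$. Theorem~\ref{thm:parity} gives hardness.

For $p=2$, the set $\cF_2$ is self-complementary, so $4\mid k$. Write $\cF_2=\{g^*:g\in\cG\}$. The set $\cG$ lies in neither $\sA$ nor $\sM$, so $\PlHolant(\cG\cup\PAR)$ is $\#_2$P-hard. Given a grid $\Gamma$ for this problem, regard $\Gamma^*$ as an instance over $\cF$. Let $Z_0$ and $Z_1$ be its integer values when the outer variable $v$ is fixed to $0$ and to $1$. By~\eqref{eq:dual}, both are congruent to $\operatorname{Holant}(\Gamma)$ modulo $2$. Gluing two copies of $\Gamma^*$ at $v$ gives a planar instance of value
\[
Z_0^2+Z_1^2\equiv2\operatorname{Holant}(\Gamma)\pmod4 .
\]
So the problem modulo $4$ is $\#_2$P-hard.

For unrestricted instances, suppose that $p$ satisfies neither (a) nor (b). The signature $\mathfrak X$ is not in $\widehat\sM$. Indeed, $\mathfrak X=(I,X)\notin\sM$ for odd $p$, and $(=_4)\notin\sM$ for $p=2$. So $\cF\cup\{\mathfrak X\}$ satisfies none of the conditions at $p$, and its planar problem is hard. Removing the crossovers by identifying variables reduces that problem to \#CSP$(\cF)$.

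\smallskip\noindent\emph{Algorithms.}
By the Chinese Remainder Theorem we may assume $k=p^r$. Under (b) we have $k=2$. Complementation pairs up the assignments, so the value is $0$ whenever there is a variable.

Under (a) or (c), lift each $f\bmod p$ to a signature $f_0$ with values in $\mathbb Z$ or $\mathbb Z[i]$. We take $f_0$ in the corresponding complex family. In the case of (c) with $p=2$, we take $f_0=g_0^*$ for an even integer matchgate signature $g_0$. When $\mathbb Z[i]$ is needed, we have $p\equiv1\pmod4$, and we map it to $\mathbb Z/p^r$ by sending $i$ to the appropriate square root of $-1$. Then $f=f_0+pf_1$ over $\mathbb Z/p^r$ for some $f_1$.

Expand the product of the constraints, as in~\cite{GHLX}. Only terms in which fewer than $r$ constraints take the part $pf_1$ survive. We enumerate these constraints and the values of their variables. This leaves polynomially many instances over the lifts $f_0$, each with a bounded number of pinned variables. It suffices to evaluate them exactly.

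Under (a) the pins belong to the tractable family, and planarity is not needed.

Under (c), write each pin as $\frac12(1\pm(-1)^{x})$ and expand. We must then evaluate boundedly many planar instances with factors $(-1)^{x_v}$ at some variables $v$. For odd $p$, the signature $[1,-1]$ belongs to the complex family $\widehat\sM$, so the FKT algorithm applies.

For $p=2$, treat each connected component separately. A lone variable is trivial, and every other component has the form $\Gamma^*$. If the number of sign factors is odd, its value is $0$ by complementation. Otherwise pair up the variables that carry signs, and join each pair by a path in the dual graph of $\Gamma$. Insert $[1,0,-1]\in\sM$ on each edge of $\Gamma$ crossed by these paths, once for each crossing. The value of the component is twice the value of this grid over $\sM$, and the FKT algorithm applies again.
\end{proof}

Theorem~\ref{thm:intro} follows. For example, the ternary Not-All-Equal relation is in category~(1) modulo $2$, and in category~(2) modulo every $k\ge3$.

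Each hardness reduction above makes one call, of linear size, starting from a planar 3-CNF formula. This gives tight time bounds, also in characteristic zero. The randomized Exponential Time Hypothesis states that 3-SAT on $n$ variables has no randomized $2^{o(n)}$ algorithm.

\begin{corollary}
Consider a problem in category \emph{(3)} of Theorem~\ref{thm:intro}. Alternatively, consider the exact problem $\PlCSP(\cF)$, for a finite set $\cF$ of signatures with algebraic values that is contained in none of the complex families $\sA$, $\sP$ and $\widehat\sM$. On planar instances of size $N$, the problem is solvable in time $2^{O(\sqrt N)}$. Under the randomized Exponential Time Hypothesis, it is not solvable in time $2^{o(\sqrt N)}$.
\end{corollary}
\begin{proof}
The upper bound is dynamic programming along planar separators.

Under the hypothesis, there is no $2^{o(m)}$ algorithm for 3-CNF formulas with $m$ clauses that are promised to have at most one solution~\cite{CIKP,Dell}. Counting modulo $p$ solves this promise problem, and our reductions produce an instance of size $O(m^2)$. This proves the modular case.

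For algebraic values, scale the signatures so that their values are integers of a number field that contains $i$. This field has infinitely many prime ideals with residue field $\F_p$, for odd primes $p$. Reduction modulo all but finitely many of them preserves the supports of the signatures, and keeps $\cF$ outside each of the three families. Indeed, non-membership is witnessed by a support, or by finitely many nonzero polynomial expressions in the values:
\begin{itemize}
\item for $\sA$, minors showing that a signature is not proportional to any of the finitely many normalized affine signatures of its arity;
\item for $\sP$, a $2\times2$ minor showing that it does not factor on its support;
\item for $\widehat\sM$, a violation of the Parity Condition or of a Matchgate Identity by its Hadamard transform.
\end{itemize}
Fix such an ideal. The exact value of an instance determines its value over $\F_p$, and the problem over $\F_p$ is in category~(3).
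\end{proof}

\end{document}
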